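# A one-page proof of the Luria–Delbrück fluctuations of the giant cluster on a random recursive tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweinsberg and Bertoin proved that the giant cluster of supercritical percolation on a random recursive tree has 1-stable fluctuations. We give a short, elementary proof. After a negligible random perturbation, the logarithm of the proportion of vertices in the root cluster has exactly the law of a sum of independent variables. The characteristic function of this sum telescopes in the limit.

## 1. Introduction

The random recursive tree on $\{1,\dots,n\}$ is built by attaching each vertex $m+1$ to a uniformly chosen vertex of $\{1,\dots,m\}$, independently for different $m$. Delete each edge independently with probability $\varepsilon\in(0,1)$, and let $G_{n,\varepsilon}$ be the size of the cluster of the root $1$. Let $Z$ have the continuous Luria–Delbrück law:

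$$
\mathbb E\,e^{i\theta Z}=\exp\Big(-\frac{\pi}{2}|\theta|-i\theta\ln|\theta|\Big),\qquad \theta\in\mathbb R .
$$

The following is the main theorem of Bertoin [3], where it is attributed to Schweinsberg [12].

**Theorem 1.** *Fix $c>0$ and let $G_n=G_{n,\,c/\ln n}$. As $n\to\infty$,*

$$
\big(n^{-1}G_n-e^{-c}\big)\ln n-ce^{-c}\ln\ln n\ \Longrightarrow\ -ce^{-c}(Z+\ln c).
$$

### Previous proofs

Schweinsberg [12, Theorem 1.7] proved a functional limit theorem for the number of blocks of the Bolthausen–Sznitman coalescent. He used fine estimates on its rate of decrease and bounds on stable processes. Theorem 1 then follows from the Goldschmidt–Martin construction [6].

Bertoin's proof [3] is the simplest earlier one that I know. It stops the growth of the tree at size $\lfloor\ln^4 n\rfloor$. The first phase is analysed with the Meir–Moon root isolation algorithm, the Iksanov–Möhle coupling [7], a stable limit theorem for random walks, and a random time change. The second phase is controlled by estimates on two Yule processes.

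Analogues for other trees were proved by Berzunza [4], also with two phases, and by Berzunza, Cai and Holmgren [5]. Kessler and Levine [9] found the same limit law in the equivalent mutation model, by a leading-order expansion of the master equation.

### What is new

Our proof rests on the identity

$$
\sum_{j=G_{n,\varepsilon}}^{n-1}\frac{E_j}{j}\ \overset{d}{=}\ \sum_{j=1}^{n-1}B_j\,\frac{E_j}{j}.
\tag{1}
$$

Here the $E_j$ are standard exponential, the $B_j$ are Bernoulli$(\varepsilon)$, and all are independent of each other and of $G_{n,\varepsilon}$. The left side is very close to $\ln(n/G_{n,\varepsilon})$, and the right side has independent terms.

Section 2 is the whole proof of Theorem 1. The only limit theorems it uses are Lévy's continuity theorem and Slutsky's lemma. It needs no division into phases, no coalescent or branching process, no theory of domains of attraction, no special functions, and no earlier result on recursive trees.

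Section 3 is not needed for Theorem 1. It extends the limit law to the whole range $\varepsilon\to0$, $\varepsilon n\to\infty$, for which I know no earlier proof. It then recovers Schweinsberg's functional theorem, whose tightness part is not treated in [3].

### Credit for the ingredients

The Markov chain in Step 1 below is the urn of [3, Section 2.3(c)], and rising-factorial martingales are a classical tool for urns. For real $s\ge0$, formula (3) is a renormalised form of a moment formula of Möhle [11, Lemma 3.1]. He derived it from a spectral decomposition and used it for fixed $\varepsilon$; we prove it directly. The logarithmic scale appears, also for fixed $\varepsilon$, in Baur and Bertoin [2] and in Kukla and Möhle [10]. The product defining $X$ below is the classical Malmquist–Rényi representation of a uniform order statistic.

The new point is to read the moment formula as the identity (1) and to evaluate it at an imaginary exponent of order $1/\varepsilon$. This uses the exact structure of recursive trees, whereas the methods of [3, 4, 5] also apply to other trees.

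## 2. Proof of Theorem 1

Write $G=G_{n,\varepsilon}$ and $p=1-\varepsilon$. Let $U_1,U_2,\dots$ be independent uniform variables on $(0,1)$, independent of $G$, and set

$$
X=\prod_{j=G}^{n-1}U_j^{1/j},
$$

where an empty product equals $1$. For complex $s$ with $\operatorname{Re}s\ge0$,

$$
\mathbb E[X^s\mid G]=f(G),\qquad\text{where}\quad f(k)=\prod_{j=k}^{n-1}\frac{j}{j+s}.
$$

For $s=1$ and $s=2$ this equals $\frac Gn$ and $\frac{G(G+1)}{n(n+1)}$ respectively. Hence $X$ is close to $G/n$:

$$
\mathbb E\big[(X-G/n)^2\,\big|\,G\big]=\frac{G(n-G)}{n^2(n+1)}\le\frac1n .
\tag{2}
$$

### Step 1. An exact formula

Let $g_m$ be the number of vertices of $\{1,\dots,m\}$ in the root cluster, so that $g_1=1$ and $g_n=G$. Vertex $m+1$ joins this cluster exactly when its parent lies in it and its edge is kept. Given $g_m$, this has probability $pg_m/m$.

Since $f(k+1)-f(k)=\frac sk f(k)$, we have for $m<n$

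$$
\mathbb E[f(g_{m+1})\mid g_m]=f(g_m)+\frac{pg_m}{m}\cdot\frac{s}{g_m}f(g_m)=\frac{m+ps}{m}\,f(g_m).
$$

Therefore

$$
\mathbb E X^s=f(1)\prod_{m=1}^{n-1}\frac{m+ps}{m}=\prod_{j=1}^{n-1}\Big(1-\frac{\varepsilon s}{j+s}\Big).
\tag{3}
$$

The $j$-th factor equals $p+\varepsilon\frac{j}{j+s}=\mathbb E\,e^{-sB_jE_j/j}$, so (3) is the identity (1) with $E_j=-\ln U_j$.

### Step 2. The product telescopes

We claim that, whenever $\varepsilon\to0$ and $\varepsilon n\to\infty$,

$$
Z_n:=-\varepsilon^{-1}\ln X-\ln(\varepsilon n)\ \Longrightarrow\ Z .
\tag{4}
$$

Fix a real $\theta\ne0$ and take $s=-i\theta/\varepsilon$. Then $|j+s|\ge|s|\to\infty$. Let $\log$ be the principal logarithm. Applying $\log(1+z)=z+O(|z|^2)$ with $z=i\theta/(j+s)$ and with $z=1/(j+s)$ gives, uniformly in $j\ge1$,

$$
\log\Big(1+\frac{i\theta}{j+s}\Big)=i\theta\big[\log(j+1+s)-\log(j+s)\big]+O\big(|j+s|^{-2}\big).
$$

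There is no ambiguity of branch, since $j+s$ and $j+1+s$ lie in the right half-plane. The errors sum to $o(1)$, because

$$
\sum_{j\ge1}|j+s|^{-2}\le\int_0^\infty\frac{dx}{x^2+|s|^2}=\frac{\pi}{2|s|}.
$$

Summing over $j$ and using (3), we obtain

$$
\begin{aligned}
\mathbb E\,e^{i\theta Z_n}=(\varepsilon n)^{-i\theta}\,\mathbb EX^s
&=\exp\Big(i\theta\big[\log(n+s)-\log(1+s)-\ln(\varepsilon n)\big]+o(1)\Big)\\
&=\exp\Big(i\theta\log\Big(1-\frac{i\theta}{\varepsilon n}\Big)-i\theta\log(\varepsilon-i\theta)+o(1)\Big)\\
&\longrightarrow\exp\big(-i\theta\log(-i\theta)\big)=\exp\Big(-\frac\pi2|\theta|-i\theta\ln|\theta|\Big).
\end{aligned}
$$

Lévy's continuity theorem gives (4).

### Step 3. Conclusion

Take $\varepsilon=c/\ln n$, so that $n^{-\varepsilon}=e^{-c}$. Since $(Z_n)$ is tight and $\varepsilon^2\ln^2\varepsilon=o(\varepsilon)$,

$$
X=e^{-c}e^{-\varepsilon(Z_n+\ln\varepsilon)}=e^{-c}-\varepsilon e^{-c}(Z_n+\ln\varepsilon)+o_{\mathbb P}(\varepsilon).
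$$

By (2), $G_n/n-X=O_{\mathbb P}(n^{-1/2})=o_{\mathbb P}(\varepsilon)$, so $G_n/n$ has the same expansion. Subtract $e^{-c}$, multiply by $\ln n=c/\varepsilon$, and use $\ln\varepsilon=\ln c-\ln\ln n$. This gives

$$
\big(n^{-1}G_n-e^{-c}\big)\ln n-ce^{-c}\ln\ln n=-ce^{-c}(Z_n+\ln c)+o_{\mathbb P}(1).
$$

Theorem 1 follows from (4). ∎

## 3. Two extensions

### 3.1. All small deletion probabilities

**Theorem 2.** *Along any sequence of pairs $(n,\varepsilon)$ with $\varepsilon\to0$ and $\varepsilon n\to\infty$,*

$$
R_{n,\varepsilon}:=-\varepsilon^{-1}\ln(G_{n,\varepsilon}/n)-\ln(\varepsilon n)\ \Longrightarrow\ Z .
$$

The condition $\varepsilon n\to\infty$ cannot be dropped. If $\varepsilon\to0$ and $\varepsilon n$ stays bounded, then $\mathbb P(G_{n,\varepsilon}=n)=(1-\varepsilon)^{n-1}$ stays bounded away from $0$, whereas $Z$ has no atoms.

*Proof.* Put $\mu=\varepsilon n$ and $D=|X-G/n|$. By (4), it suffices to show that $D/(\varepsilon X)\to0$ in probability.

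By the equality in (2), we can write $D^2=K(1-G/n)/n$ with $K\ge0$ and $\mathbb EK\le1$. (Take $K=0$ when $G=n$, since then $D=0$.) As $1-G/n\le D+(1-X)$, solving the resulting quadratic inequality gives

$$
D\le K/n+\sqrt{K(1-X)/n}.
$$

By (4), $1-X\le-\ln X=O_{\mathbb P}(\varepsilon\ln\mu)$ and $1/X=O_{\mathbb P}(\mu^{\varepsilon})$. Hence

$$
\frac{D}{\varepsilon X}=O_{\mathbb P}\Big(\mu^{\varepsilon-1}+\mu^{\varepsilon-1/2}\sqrt{\ln\mu}\Big)=o_{\mathbb P}(1).\qquad ∎
$$

### 3.2. The functional theorem

Now delete each edge after an independent standard exponential time. Let $N(t)=N_n(t)$ be the size of the root cluster at time $t$. By [6], this is the block counting process of the Bolthausen–Sznitman coalescent, although the proof will not use this fact.

Put $L=\ln n$. Let $S$ be the Lévy process with

$$
\mathbb E\,e^{i\theta S(t)}=\exp\Big(-\frac\pi2t|\theta|+it\theta\ln|\theta|\Big).
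$$

For $h>0$, the variable $S(h)$ has the law of $-h(Z+\ln h)$.

**Theorem 3** (Schweinsberg [12]). *In the Skorokhod space $D[0,\infty)$,*

$$
\Big(L\Big(\frac{N(t/L)}{n}-e^{-t}\Big)-te^{-t}\ln L\Big)_{t\ge0}\ \Longrightarrow\ \Big(e^{-t}\Big(S(t)+\frac{t^2}{2}\Big)\Big)_{t\ge0}.
$$

We use Aldous's criterion ([1]; see also [8, Theorems 16.10 and 16.11]). It states that real càdlàg processes $Y_n$ converge in law in $D[0,\infty)$ to a càdlàg process $S$ if both of the following hold:

- **(a)** The finite-dimensional distributions of $Y_n$ converge to those of $S$.
- **(b)** $Y_n(\sigma_n+h_n)-Y_n(\sigma_n)\to0$ in probability, for all uniformly bounded stopping times $\sigma_n$ of $Y_n$ and all positive constants $h_n\to0$.

*Proof of Theorem 3.*

**The Markov property.** Let $u_v$ be the parent of $v\ge2$, and let $\tau_v$ be the deletion time of the edge between them. The root cluster at time $t$ equals a given set $A\ni1$ exactly when the condition "$u_v\in A$ and $\tau_v>t$" holds for every $v\in A\setminus\{1\}$ and for no $v\notin A$.

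This is a product event, so the pairs $(u_v,\tau_v)$ remain independent given it. The pairs with $v\in A\setminus\{1\}$ form a random recursive tree on $A$ with fresh exponential lifetimes. The other pairs determine the past of $N$. Thus $N$ is a time-homogeneous Markov chain, and given $N(t)=m$, the variable $N(t+h)$ has the law of $G_{m,\,1-e^{-h}}$.

**The increments.** Define

$$
Y_n(t)=L\Big[e^{t/L}\ln\frac{N(t/L)}{L}-\ln\frac nL\Big],
$$

so that $Y_n(0)=0$. For $h>0$, put $\varepsilon=1-e^{-h/L}$ and $\eta=\varepsilon L$. Given $N(t/L)=m$, the increment $Y_n(t+h)-Y_n(t)$ has the law of

$$
e^{(t+h)/L}\,L\Big[\ln\frac{G_{m,\varepsilon}}{m}+\varepsilon\ln\frac mL\Big]
=-e^{(t+h)/L}\,\eta\,\big(R_{m,\varepsilon}+\ln\eta\big).
\tag{5}
$$

Let $t=t_n$ be bounded, let $m=m_n\in[\sqrt n,n]$, and let $h=h_n\to h_*\in[0,\infty)$. We claim that (5) converges in law to $S(h_*)$. By passing to subsequences, it suffices to treat two cases.

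- If $h_n\ge L^{-2}$, then $\varepsilon\to0$, $\varepsilon m\to\infty$ and $\eta\to h_*$. Apply Theorem 2 to the right side of (5).
- If $h_n<L^{-2}$, then $h_*=0$ and $\varepsilon\le L^{-3}$. Formula (3) with $s=1$ gives $\mathbb E(1-G_{m,\varepsilon}/m)\le\varepsilon\ln m\le L^{-2}$. So the left side of (5) tends to $0$ in probability.

Since the sequences were arbitrary, this convergence is uniform over $t\le T$ and $m\in[\sqrt n,n]$, for each fixed $T>0$. Moreover, $N$ is nonincreasing, and $\mathbb P(N(T/L)\ge\sqrt n)\to1$ by Theorem 2.

The Markov property now shows that successive increments of $Y_n$ converge jointly to the independent increments of $S$. This is (a). The strong Markov property and the case $h_*=0$ give (b). Hence $Y_n\Rightarrow S$ in $D[0,\infty)$.

**Undoing the logarithm.** In particular, $\sup_{t\le T}|Y_n(t)|$ is tight. So, uniformly on $[0,T]$,

$$
\begin{aligned}
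\ln\frac{N(t/L)}{n}&=(e^{-t/L}-1)(L-\ln L)+e^{-t/L}\,\frac{Y_n(t)}{L}\\
&=-t+\frac{t\ln L+t^2/2+Y_n(t)}{L}+o_{\mathbb P}(1/L).
\end{aligned}
$$

Exponentiating shows that the process in Theorem 3 equals $e^{-t}(Y_n(t)+t^2/2)+o_{\mathbb P}(1)$, uniformly on $[0,T]$. The map $y\mapsto\big(e^{-t}(y(t)+t^2/2)\big)_{t\ge0}$ is continuous on $D[0,\infty)$, and the theorem follows. ∎
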